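\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[left=2.3cm, right=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Picb}{\widehat{\operatorname{Pic}}_b}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
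\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\setlist[enumerate,1]{label={(\arabic*)}}

\begin{document}
\title[A short proof of the local arithmetic Hodge index theorem]{A short proof of the local arithmetic Hodge index
theorem over quasiprojective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Abboud's local arithmetic Hodge index theorem over quasiprojective varieties, equality case
  included. The argument treats archimedean and non-archimedean fields together. It only requires the Green function of
  the vertical line bundle to be bounded, rather than constant outside a compact set. Uniqueness for the Monge-Amp\`ere
  equation follows in the same generality.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Local intersection number for metrised line bundles with bounded Green function}
Throughout, $\K$ is a field which is complete for a nontrivial\footnote{For the trivial absolute value the only vertical
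model divisor is $0$, so the theorem of \cite{Abb} has no content.} absolute value, and $U$ is a normal quasiprojective
variety of dimension $n \geq 1$ over $\K$. We work with metrised line bundles over $U$ in the sense of Yuan and Zhang
\cite[\S 3.6]{YZ26}. Let $\Picb(U)$ be the set of integrable metrised line bundles $\ov M$ whose underlying line bundle
is $\OO_U$ and whose Green function $g_{\ov M} = -\log\|1\|$ is bounded on $U^{\an}$. Chambert-Loir measures are finite,
so for $\ov M \in \Picb(U)$ and $\ov L_1, \dots, \ov L_n$ integrable we can set
\begin{equation}\label{eq:def}
  \ov M \cdot \ov L_1 \cdots \ov L_n := \int_{U^{\an}} g_{\ov M}\, c_1(\ov L_1) \cdots c_1(\ov L_n).
\end{equation}
Abboud \cite{Abb} introduced this number for integrable \emph{compactly supported} vertical line bundles, those for
which $g_{\ov M}$ is constant outside a compact set. They all belong to $\Picb(U)$. The larger class has the advantage
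of being stable when $U$ is shrunk.

\begin{bigthm}\label{thm:A}
  The number \eqref{eq:def} does not change if $U$ is replaced by a dense Zariski open subset. If $\ov M, \ov M' \in
  \Picb(U)$ and $\ov L_1, \dots, \ov L_{n-1}$ are integrable, then
  \begin{equation}
    \ov M \cdot \ov M' \cdot \ov L_1 \cdots \ov L_{n-1} = \ov M' \cdot \ov M \cdot \ov L_1 \cdots \ov L_{n-1}.
  \end{equation}
\end{bigthm}

\subsection{The arithmetic Hodge index theorem over quasiprojective varieties}
For $\ov L$ nef, $\ov M$ is called \emph{$\ov L$-bounded} if both $\ov L + \epsilon \ov M$ and $\ov L - \epsilon \ov M$
are nef for some rational $\epsilon > 0$. The projective case of the next theorem goes back to Yuan and Zhang
\cite[Theorem 2.1]{YZ17}. The compactly supported case is the main result of Abboud \cite[Theorem 4.1]{Abb}.

\begin{bigthm}\label{thm:B}
  Let $\ov M \in \Picb(U)$ and let $\ov L_1, \dots, \ov L_{n-1}$ be nef. Then
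  \begin{equation}\label{eq:hodge}
    \ov M^2 \cdot \ov L_1 \cdots \ov L_{n-1} \leq 0.
  \end{equation}
  Suppose in addition that $L_i^n > 0$ and that $\ov M$ is $\ov L_i$-bounded, for every $i$. Then equality holds if and
  only if $g_{\ov M}$ is constant.
\end{bigthm}

As in \cite{YZ17} and \cite{Abb}, a Calabi theorem follows formally.

\begin{bigthm}\label{thm:C}
  Let $\ov L_1, \ov L_2$ be nef, with $\ov L_1 - \ov L_2 \in \Picb(U)$ and $L_1^n > 0$. If $c_1(\ov L_1)^n =
  c_1(\ov L_2)^n$, then the Green function of $\ov L_1 - \ov L_2$ is constant.
\end{bigthm}

The proof in \cite{Abb} first establishes a density theorem for compactly supported model functions and an integration
by parts formula along divisors of $U$. The equality is then passed down to hypersurfaces, on which the $L_i$ must be
shown to remain big, and finally to curves, where flat metrics are used. None of these steps is needed here, and $\ov M$
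and the $\ov L_i$ are never restricted to a subvariety of smaller dimension. The proof consists of three observations.
\begin{enumerate}
  \item By taking maxima, two metrics with bounded difference can be approximated by model metrics with uniformly
    bounded difference. This gives Theorem \ref{thm:A} and the inequality (Proposition \ref{prop:pairing}).
  \item Equality in \eqref{eq:hodge} survives when $\ov L_i$ is replaced by a nef line bundle with a smaller Green
    function (Proposition \ref{prop:lower}). When $L_i^n > 0$, it follows that $\int g_{\ov M}\, c_1(\ov H_1) \cdots
    c_1(\ov H_n)$ takes the same value for all semipositive model metrics $\ov H_1, \dots, \ov H_n$ on a fixed very
    ample line bundle.
  \item After normalisation, the measures $c_1(\ov H_1) \cdots c_1(\ov H_n)$ approximate the Dirac mass at any closed
    point (Proposition \ref{prop:dirac}). So $g_{\ov M}$ is constant.
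\end{enumerate}
The results that we quote are stated in Section \ref{sec:prelim}. From the projective Hodge index theorem we only take
the elementary inequality for model metrics, and not the equality case.

Several ideas are borrowed. The first step of Proposition \ref{prop:lower} is the variational argument of B\l ocki
\cite{Blo}, in the form given in \cite[Lemma 2.5]{YZ17} and reused in \cite[Lemma 4.2]{Abb}. Lemma \ref{lemma:big}
applies Siu's inequality as \cite[Lemma 4.3]{Abb} does. Truncation by maxima, combined with locality, is a standard
device of pluripotential theory. Over $\C$, integration by parts and uniqueness theorems close to Theorems \ref{thm:A}
and \ref{thm:C} are known for non-pluripolar products, see \cite{BEGZ, DDL}. Finally, Shang \cite{Sha} has proved a
global statement of Hodge index type for quasiprojective varieties, by restricting to curves.

\section{Metrised line bundles and potentials}\label{sec:prelim}
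\subsection{Terminology}
A variety is a reduced, geometrically irreducible, separated scheme of finite type over $\K$. The Berkovich space
$X^{\an}$ of a variety $X$ is locally compact and Hausdorff, and the closed points of any nonempty Zariski open subset of
$X$ are dense in it. Line bundles and divisors may have rational coefficients. A \emph{Green function} of a Cartier
divisor $D$ is locally the sum of $-\log|z|$ and a continuous function, where $z$ is a local equation of $D$. On a normal
projective variety, it is bounded below if and only if $D$ is effective. In particular it is bounded only if $D = 0$.

Let $X$ be projective. If $\K$ is non-archimedean, a \emph{model} metric is one induced by a line bundle on a projective
model of $X$ over the valuation ring, and it is \emph{semipositive} if that line bundle is nef on the special fibre. If
$\K$ is archimedean, every continuous metric counts as a model metric, and semipositive means that the local weights are
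plurisubharmonic. A line bundle with a semipositive metric is nef.

\subsection{Projective varieties}
A \emph{test function} on $X^{\an}$ is the logarithm of the ratio of two semipositive model metrics on the same line
bundle. Test functions are dense in $C^0(X^{\an})$; in the non-archimedean case this is \cite[Theorem 7.12]{Gub}. For the
following facts see \cite{BT}, \cite{CLD} and \cite[\S 3.6]{CM}. The inequality in (2) is in \cite[Theorem 2.1]{YZ17}. It
comes from Stokes' formula, or from Zariski's lemma on the special fibre.

\begin{thm}\label{thm:proj}
  Let $X$ be a projective variety of dimension $n \geq 1$, let $\ov L_1, \dots, \ov L_n$ be semipositive model line
  bundles, and let $u, w$ be test functions. Put $T = c_1(\ov L_1) \cdots c_1(\ov L_{n-1})$.
  \begin{enumerate}
    \item The measure $c_1(\ov L_n) \wedge T$ is positive, has mass $L_1 \cdots L_n$, and does not charge strict Zariski
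      closed subsets.
    \item $\int u\, dd^c w \wedge T = \int w\, dd^c u \wedge T$ and $\int u\, dd^c u \wedge T \leq 0$.
    \item If $s$ is a nonzero section of $L_n$, then $\log\|s\|$ is integrable for $dd^c w \wedge T$ and
      \begin{equation}
        \int_{X^{\an}} w\, c_1(\ov L_n) \wedge T + \int_{X^{\an}} \log\|s\|\, dd^c w \wedge T
        = \int_{\div(s)^{\an}} w\, T.
      \end{equation}
      For $n = 1$ the right-hand side means $\sum_x \ord_x(s)\, [\K(x):\K]\, w(x)$.
  \end{enumerate}
\end{thm}

We also need two classical results of projective geometry, valid over any infinite field and hence over $\K$.
\emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz}: if $D, E$ are nef and $D^n > n\, D^{n-1} \cdot E$, then $D - E$ is
big. \emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3, Corollaire 6.11]{Jou}: a general hyperplane section of a
geometrically irreducible locally closed subvariety of $\PP^N$ of dimension at least $2$ is geometrically irreducible.

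\subsection{Quasiprojective varieties}
A \emph{compactification} of $U$ is a projective variety containing $U$ as a dense open subset. Finitely many model
objects can always be pulled back to a common normal compactification. Fix a Green function $g_0 \geq 1$ of an effective
Cartier divisor whose support is the boundary of some compactification. Functions $\phi_k$ on $U^{\an}$ converge to $\phi$
in the \emph{boundary topology} if $|\phi_k - \phi| \leq \epsilon_k g_0$ with $\epsilon_k \to 0$. This notion does not
depend on $g_0$, and it implies locally uniform convergence.

A metrised line bundle over $U$ is \emph{strongly nef} if it is a limit, for this topology, of semipositive model line
bundles on compactifications. It is \emph{integrable} if it is a difference of two strongly nef ones. We say that $\ov L$
is \emph{nef} if, for some strongly nef $\ov A$, all the $m \ov L + \ov A$ with $m \geq 1$ are strongly nef. Nef line
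bundles are integrable.

\begin{thm}\label{thm:qproj}
  Let $\ov L_1, \dots, \ov L_n$ be strongly nef, and write $\ov L_i$ as a limit of semipositive model line bundles
  $\ov L_{i,k}$.
  \begin{enumerate}
    \item \emph{(\cite[\S 3.6.7]{YZ26}, \cite{BT}, \cite[\S 5.6]{CLD})} Against compactly supported continuous
      functions on $U^{\an}$, the measures $c_1(\ov L_{1,k}) \cdots c_1(\ov L_{n,k})$ converge to a positive Radon
      measure $c_1(\ov L_1) \cdots c_1(\ov L_n)$. It is symmetric, multilinear, and unchanged when a metric is multiplied
      by a constant. It is \emph{local}: its restriction to an open set $W \subset U^{\an}$ only depends on the
      restrictions of the $\ov L_i$ to $W$.
    \item \emph{(\cite[Theorem 1.2]{Guo})} Its total mass is the finite number
      $L_1 \cdots L_n := \lim_k L_{1,k} \cdots L_{n,k}$.
  \end{enumerate}
\end{thm}

The measure and the number $L_1 \cdots L_n$ extend to integrable line bundles by multilinearity.

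Let $V \subset U$ be a dense Zariski open subset. The $\ov L_{i,k}$ still converge to $\ov L_i$ over $V$, so
$L_1 \cdots L_n$ is the same on $U$ and on $V$. By (2) the measure does not charge $(U \setminus V)^{\an}$, as already
noted in \cite{CG}. This proves the first assertion of Theorem \ref{thm:A}. Since $V^{\an}$ is dense in $U^{\an}$,
\emph{we may shrink $U$ freely in the proofs of Theorems \ref{thm:A} and \ref{thm:B}}.

\subsection{Potentials}
After shrinking $U$ the line bundles become trivial, and we can work with functions.

\begin{dfn}
  A \emph{model potential} is the restriction to $U^{\an}$ of the Green function of a semipositive model divisor on a
  compactification $X$, with support in $X \setminus U$. A \emph{potential} is a limit of model potentials in the
  boundary topology.
\end{dfn}

In other words, potentials are the Green functions of the strongly nef line bundles with underlying bundle $\OO_U$. They
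are stable under sums, positive rational multiples, limits and restriction to Zariski open subsets. Constants are
potentials, and so is $\pm\log|h|$ for $h \in \OO(U)^\times$. If $\phi_1, \dots, \phi_n$ are differences of potentials, we
write $\MA(\phi_1, \dots, \phi_n)$ for the finite signed measure given by Theorem \ref{thm:qproj}. It vanishes if some
$\phi_i$ is a constant or the logarithm of the absolute value of a unit.

\begin{lemma}\label{lemma:reduction}
  Given finitely many nef (resp.\ integrable) line bundles, we can shrink $U$ so that they are trivial and their Green
  functions, in any trivialisation, are potentials (resp.\ differences of potentials).
\end{lemma}
\begin{proof}
  Only the nef case needs an argument. Trivialise $\ov L$ and the line bundle $\ov A$ from the definition, and let
  $\phi$ and $\alpha$ be their Green functions. Each $\phi + \alpha/m$ is a potential, and $|\alpha|$ is at most a
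  multiple of $g_0$. So $\phi$ is a limit of potentials.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lemma:max}
  The maximum of two potentials (resp.\ model potentials) is a potential (resp.\ a model potential).
\end{lemma}
\begin{proof}
  Taking maxima commutes with limits, so let $\phi_1, \phi_2$ be model potentials. After scaling, they come from Cartier
  divisors $D_1, D_2$ on one compactification or, if $\K$ is non-archimedean, on one model over the valuation ring. Blow
  up the fractional ideal $\OO(D_1) + \OO(D_2)$, which is trivial over $U$. It becomes $\OO(D)$, where
  $D = D_1 + E_1 = D_2 + E_2$ with $E_1, E_2$ effective and disjoint, and $\max(\phi_1, \phi_2)$ is a Green function of
  $D$. In the archimedean case its local weights are maxima of plurisubharmonic functions. In the non-archimedean case
  it is the model Green function of $D$. A curve $\Gamma$ in the special fibre is not contained in $E_i$ for some $i$, so
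  $D \cdot \Gamma \geq D_i \cdot \Gamma \geq 0$.
\end{proof}

\section{The intersection number}\label{sec:pairing}
Let $\cB$ be the $\Q$-vector space of bounded functions on $U^{\an}$ which are differences of potentials. For $u \in \cB$
and $\phi_1, \dots, \phi_n$ differences of potentials, put
\begin{equation}
  \la u, \phi_1, \dots, \phi_n \ra := \int_{U^{\an}} u\, \MA(\phi_1, \dots, \phi_n).
\end{equation}
This is \eqref{eq:def} written with Green functions. It is multilinear, and symmetric in the $\phi_i$.

\begin{prop}\label{prop:pairing}
  Let $u, w \in \cB$ and let $\Theta$ be a list of $n-1$ potentials.
  \begin{enumerate}
    \item $\la u, w, \Theta \ra = \la w, u, \Theta \ra$. This also holds for a list of differences of potentials.
    \item $\la u, u, \Theta \ra \leq 0$.
    \item If $\la u, u, \Theta \ra = 0$, then $\la w, u, \Theta \ra = 0$.
  \end{enumerate}
\end{prop}
\begin{proof}
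  Write $u = \phi - \phi'$ with $\phi, \phi'$ potentials, and choose $C \in \log|\K^\times|$ with $|u| \leq C$. Take
  model potentials $\alpha_k \to \phi$ and $\alpha'_k \to \phi'$, and set
  \begin{equation}
    \phi_k = \max(\alpha_k, \alpha'_k - C), \qquad \phi'_k = \max(\alpha'_k, \alpha_k - C), \qquad
    u_k = \phi_k - \phi'_k.
  \end{equation}
  By Lemma \ref{lemma:max}, $\phi_k$ and $\phi'_k$ are model potentials. They converge to $\max(\phi, \phi' - C) = \phi$
  and $\max(\phi', \phi - C) = \phi'$. Moreover $|u_k| \leq C$. So $\phi_k$ and $\phi'_k$ are Green functions of the same
  divisor on a normal compactification, and $u_k$ is a test function there. Do the same with $w = \psi - \psi'$ to get
  $w_k = \psi_k - \psi'_k$, and approximate $\Theta$ by lists $\Theta_k$ of model potentials.

  We claim that $\la u_k, w_k, \Theta_k \ra \to \la u, w, \Theta \ra$. Let $\mu_k = \MA(\psi_k, \Theta_k)$ and
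  $\mu = \MA(\psi, \Theta)$. Given $\eta > 0$, choose a compactly supported continuous function $0 \leq \chi \leq 1$ with
  $\int (1 - \chi)\, d\mu < \eta$. By Theorem \ref{thm:qproj}, $\mu_k \to \mu$ and the total masses converge. Hence
  $\int (1 - \chi)\, d\mu_k < \eta$ for large $k$. Since $\chi u_k \to \chi u$ uniformly,
  \begin{equation}
    \limsup_k \Big| \int u_k\, d\mu_k - \int u\, d\mu \Big| \leq 2 C \eta.
  \end{equation}
  The same holds with $\psi'$ in place of $\psi$, which proves the claim.

  Now (1) and (2) follow from Theorem \ref{thm:proj} in the limit, and (1) extends to differences by multilinearity. For
  (3), apply (2) to $u + t w$. This gives $2t \la w, u, \Theta \ra + t^2 \la w, w, \Theta \ra \leq 0$ for all $t \in \Q$,
  so the coefficient of $t$ vanishes.
\end{proof}

By Lemma \ref{lemma:reduction}, this proves Theorem \ref{thm:A} and the inequality \eqref{eq:hodge}.

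\section{Local arithmetic Hodge index theorem for quasiprojective varieties}\label{sec:hodge}
It remains to treat the equality case.

\subsection{Lowering a potential}
\begin{prop}\label{prop:lower}
  Suppose $n \geq 2$. Let $f \in \cB$, let $\phi, \psi$ be potentials and let $\Theta$ be a list of $n-2$ potentials.
  Assume that $\phi \pm \epsilon f$ are potentials for some rational $\epsilon > 0$, and that $\phi - \psi$ is bounded
  below. Then
  \begin{equation}
    \la f, f, \phi, \Theta \ra = 0 \quad \Longrightarrow \quad \la f, f, \psi, \Theta \ra = 0.
  \end{equation}
\end{prop}
\begin{proof}
  \emph{Step 1.} The two numbers $\la f, f, \phi \pm \epsilon f, \Theta \ra$ are nonpositive and their sum is $0$, so both
  vanish. By Proposition \ref{prop:pairing}(3), $\la u, f, \phi \pm \epsilon f, \Theta \ra = 0$ for all $u \in \cB$.
  Subtracting and using symmetry, we get $\la f, f, u, \Theta \ra = \la u, f, f, \Theta \ra = 0$. Therefore
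  \begin{equation}\label{eq:blocki}
    \la f, f, \phi + u, \Theta \ra = 0 \qquad \text{for all } u \in \cB.
  \end{equation}

  \emph{Step 2.} After adding a constant to $\psi$, we have $\psi \leq \phi$. Let $u \in \cB$ with $0 \leq u \leq 1$. For
  each integer $t \geq 1$ put
  \begin{equation}
    \phi_t = \max(\phi, \psi + t), \qquad u_t = \max\Big(u - \frac{\phi - \psi}{t},\, 0\Big).
  \end{equation}
  Then $\phi_t$ is a potential and $0 \leq \phi_t - \phi \leq t$, so $\la f, f, \phi_t, \Theta \ra = 0$ by
  \eqref{eq:blocki}. Also $u_t \in \cB$, because $0 \leq u_t \leq 1$ and $\max(\alpha - \beta, 0) = \max(\alpha, \beta) -
  \beta$ for potentials $\alpha, \beta$. Thus $\la u_t, f, \phi_t, \Theta \ra = 0$ by Proposition \ref{prop:pairing}(3).

  The function $u_t$ vanishes outside the open set $\{\phi - \psi < t\}$, and on this set $\phi_t = \psi + t$. By
  locality,
  \begin{equation}
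    \la u_t, f, \psi, \Theta \ra = \la u_t, f, \phi_t, \Theta \ra = 0.
  \end{equation}
  As $t \to \infty$ we have $u_t \to u$ pointwise, so $\la u, f, \psi, \Theta \ra = 0$ by dominated convergence. The
  functions $u \in \cB$ with $0 \leq u \leq 1$ span $\cB$, so this also holds for $u = f$.
\end{proof}

The hypothesis $L_i^n > 0$ provides potentials to which the proposition applies. Suppose that $U$ is closed in
$\mathbf A^N = \{x_0 \neq 0\} \subset \PP^N$, and let $X$ be its closure in $\PP^N$. The function
$\rho = \log \max_j |x_j / x_0|$ is a model potential, with divisor $H = \div(x_0)$, and we can take $g_0 = 1 + \rho$.

\begin{lemma}\label{lemma:big}
  In this situation, let $\phi$ be a potential such that $\MA(\phi, \dots, \phi)$ has positive mass. There are a rational
  number $\delta > 0$, an integer $m \geq 1$ and a nonzero rational function $h$ such that
  $\phi - \delta \rho - \frac1m \log|h|$ is bounded below on $(U \setminus \div h)^{\an}$.
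\end{lemma}
\begin{proof}
  Let $\phi_k \to \phi$ be model potentials, attached to nef divisors $D_k$ on normal compactifications dominating $X$.
  By Theorem \ref{thm:qproj}(2), $D_k^n$ has a positive limit and $D_k^{n-1} \cdot H$ is bounded. So we can choose
  $\delta$, and then $k$, such that
  \begin{equation}
    D_k^n > 2 n \delta\, D_k^{n-1} \cdot H \qquad \text{and} \qquad \phi \geq \phi_k - \delta (1 + \rho).
  \end{equation}
  By Siu's inequality $D_k - 2 \delta H$ is big, so $D_k - 2 \delta H + \frac1m \div(h)$ is effective for some $m$ and
  $h$. Its Green function $\phi_k - 2 \delta \rho - \frac1m \log|h|$ is then bounded below, and the lemma follows.
\end{proof}

\subsection{Approximating Dirac masses}
This subsection only concerns projective varieties. Let $\cH$ be the set of semipositive model metrics on
$\OO_{\PP^N}(1)$. For a closed subvariety $X \subset \PP^N$ of dimension $n \geq 1$, not necessarily normal, consider the
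probability measures
\begin{equation}\label{eq:mixed}
  \frac{1}{\deg X}\, c_1(\ov H_1|_X) \cdots c_1(\ov H_n|_X), \qquad \ov H_1, \dots, \ov H_n \in \cH.
\end{equation}
Let $\cM(X)$ be the weak closure of this set, in the space of measures on $(\PP^N)^{\an}$.

\begin{prop}\label{prop:dirac}
  For every closed point $p \in X$, the Dirac mass $\delta_p$ belongs to $\cM(X)$.
\end{prop}
\begin{proof}
  Let $s$ be a form of degree $m$ which does not vanish identically on $X$, and let $Z$ be the cycle $\div(s|_X)$. Let
  $T = c_1(\ov H_1) \cdots c_1(\ov H_{n-1})$ with $\ov H_i \in \cH$. We first show that
  \begin{equation}\label{eq:cut}
    \frac{1}{m \deg X}\, T|_Z \in \cM(X).
  \end{equation}
  Let $\ov H \in \cH$ be the standard metric, so that $\|s\| = |s| / \max_j |x_j|^m$. For $a \in \K^\times$ put
  $v_a = \log\max(\|s\|, |a|)$, and let $\ov H_a$ be the metric of $\ov H$ multiplied by $e^{-v_a/m}$. Then $m \ov H_a$ is
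  the pullback of the standard metric by the morphism $[s : a x_0^m : \dots : a x_N^m]$, so $\ov H_a \in \cH$. For a test
  function $w$ on $X^{\an}$, parts (2) and (3) of Theorem \ref{thm:proj} and dominated convergence give
  \begin{equation}
    m \int_{X^{\an}} w\, c_1(\ov H_a) \wedge T
    = m \int_{X^{\an}} w\, c_1(\ov H) \wedge T + \int_{X^{\an}} v_a\, dd^c w \wedge T
    \xrightarrow[a \to 0]{} \int_{Z^{\an}} w\, T.
  \end{equation}
  Test functions are dense, so \eqref{eq:cut} holds.

  Suppose $n \geq 2$. For large $m$, the forms of degree $m$ which vanish at $p$ embed $X \setminus \{p\}$ in a projective
  space. By Bertini's theorem one of them has $Z = e Y$, where $e \geq 1$ and $Y$ is a subvariety containing $p$. Since
  $e \deg Y = m \deg X$, \eqref{eq:cut} shows that $\cM(Y) \subset \cM(X)$. We may therefore assume $n = 1$.

  Let $d = \deg X$, and let $q$ be a point above $p$ in the normalisation of $X$, of degree $e$ over $\K$. The
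  restrictions to $X$ of the forms of degree $m$ make up a space of dimension at least $md - c$, with $c$ independent of
  $m$. Vanishing to order $r$ at $q$ imposes at most $re$ linear conditions. So for large $m$ there is a form $s$, nonzero
  on $X$, which vanishes at $q$ to an order $r$ with $re \geq md - c - e$. The probability measure \eqref{eq:cut} then
  has mass at least $1 - (c + e)/md$ at $p$. It tends to $\delta_p$ as $m \to \infty$.
\end{proof}

\subsection{The equality case}
\begin{proof}[Proof of Theorem \ref{thm:B}]
  The inequality was proved in Section \ref{sec:pairing}. Let $f = g_{\ov M}$. If $f$ is constant, the measure
  $c_1(\ov M)\, c_1(\ov L_1) \cdots c_1(\ov L_{n-1})$ is zero and equality holds.

  Conversely, assume equality. By Lemma \ref{lemma:reduction} we may suppose that $f \in \cB$, that $\ov L_i$ has a Green
  function $\phi_i$, and that $\phi_i$ and $\phi_i \pm \epsilon f$ are potentials for some rational $\epsilon > 0$. We may
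  also suppose that $U$ is closed in $\mathbf A^N$, with closure $X \subset \PP^N$. The mass of
  $\MA(\phi_i, \dots, \phi_i)$ is $L_i^n > 0$, so Lemma \ref{lemma:big} provides $\delta_i, m_i, h_i$. Shrink $U$ once
  more, keeping $X$ and $\rho$, so that the $h_i$ are units.

  Identify each metric in $\cH$ with the potential $-\log\|x_0\|$ on $U^{\an}$, which differs from $\rho$ by a bounded
  function. Let $\psi_1, \dots, \psi_{n-1} \in \cH$. Then $\delta_i \psi_i + \frac{1}{m_i} \log|h_i|$ is a potential which
  is at most $\phi_i$ plus a constant. Starting from $\la f, f, \phi_1, \dots, \phi_{n-1} \ra = 0$, we use Proposition
  \ref{prop:lower} to replace each $\phi_i$ in turn by this potential. The terms $\log|h_i|$ contribute nothing, so
  \begin{equation}
    \la f, f, \psi_1, \dots, \psi_{n-1} \ra = 0.
  \end{equation}
  (For $n = 1$ this is the assumption itself.) If $\psi_n, \psi'_n \in \cH$, then $\psi_n - \psi'_n \in \cB$, and
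  Proposition \ref{prop:pairing} gives
  \begin{equation}
    \la f, \psi_n - \psi'_n, \psi_1, \dots, \psi_{n-1} \ra = \la \psi_n - \psi'_n, f, \psi_1, \dots, \psi_{n-1} \ra = 0.
  \end{equation}
  So $\la f, \psi_1, \dots, \psi_n \ra$ does not depend on $\psi_n \in \cH$, nor, by symmetry, on any of the $\psi_i$.
  Thus there is a number $\lambda$ such that $\int_{U^{\an}} f\, d\nu = \lambda$ for every measure $\nu$ of the form
  \eqref{eq:mixed}. These measures are carried by $U^{\an}$.

  Let $p \in U$ be a closed point and let $\eta > 0$. Choose an open neighbourhood $W \subset U^{\an}$ of $p$ on which
  $|f - f(p)| \leq \eta$. By Proposition \ref{prop:dirac}, some $\nu$ of the form \eqref{eq:mixed} has
  $\nu(W) \geq 1 - \eta$. Hence $|\lambda - f(p)| \leq \eta + 2 \eta \sup|f|$, and so $f(p) = \lambda$. Closed points are
  dense in $U^{\an}$, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
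  Let $\ov M = \ov L_1 - \ov L_2$. By assumption,
  \begin{equation}
    0 = \ov M \cdot \ov L_1^n - \ov M \cdot \ov L_2^n
    = \sum_{k=0}^{n-1} \ov M^2 \cdot \ov L_1^k \cdot \ov L_2^{n-1-k}.
  \end{equation}
  Every term is nonpositive, hence zero. So $\ov M^2 \cdot \ov L^{n-1} = 0$ for $\ov L = \ov L_1 + \ov L_2$. The line
  bundles $\ov L + \ov M = 2 \ov L_1$ and $\ov L - \ov M = 2 \ov L_2$ are nef, and $L^n \geq L_1^n > 0$. By Theorem
  \ref{thm:B}, $g_{\ov M}$ is constant.
\end{proof}

\end{document}
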